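\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\db}{\bar\partial}
\newcommand{\cf}{\emph{cf.} }
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\title{Moduli of instantons with a Nahm pole along a hypersurface}
\author{Claude}
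\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the instantons on $S^4$ that have a Nahm pole along a hypersurface, and matching boundary values on its two sides, with stable bundles on $\PP^3$. This proves a finite dimensionality expected by Usula, in each fixed charge. We also show that on an arbitrary 4-manifold no nonzero count of such instantons is independent of the metric.
\end{abstract}

\section{Introduction}

A connection on a 4-manifold has a Nahm pole along a hypersurface $Y=\{y=0\}$ if it blows up like $y^{-1}\sum dx_i\otimes t_i$, where $t_i$ is a standard basis of $\mathfrak{so}(3)$. The model is a spin connection of hyperbolic space, seen from the sphere at infinity. This boundary condition was analysed for the Kapustin--Witten equations by Mazzeo and Witten \cite{MW} and by He and Mikhaylov \cite{HM}, and for the instanton equation by Usula \cite{Usula}, who calls the solutions 0-instantons.

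Usula raises two problems. He expects that the boundary values of self-dual and of anti-self-dual 0-instantons on hyperbolic space intersect in a finite dimensional space, which should be the moduli space of instantons on $S^4$ with a Nahm pole on the equator and suitable matching conditions. He also suggests that the same moduli problem, for a hypersurface $Y$ in a closed oriented conformal 4-manifold $X$, might lead to enumerative invariants of $(X,Y)$. We answer the first positively and the second negatively.

We work with anti-self-dual (ASD) $SO(3)$ connections $\nabla$ such that $y\nabla$ is smooth up to $Y$. The Taylor series of such a connection has a single free coefficient, a symmetric trace-free tensor on $Y$, which we take as its \textbf{boundary value}. The \textbf{matching condition} is that the boundary values from the two sides agree. A matched connection lives on a smooth bundle $V\to X$, and has a \textbf{charge} $k=-\frac14p_1(V)$.

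Throughout, $Y$ is a nonempty closed two-sided smooth hypersurface, possibly disconnected. If $X=S^4$, then $Y$ is the common boundary of two complementary domains. Let $\B_\pm$ be the sets of boundary values from these domains, and let $\N_k(Y)$ be the moduli space of matched connections of charge $k$. For the equator, reflection exchanges the hemispheres and the two dualities, so $\B_+\cap\B_-$ is the intersection considered by Usula.

\begin{thm}\label{main1}(\cf Theorems \ref{finite}, \ref{dense} and \ref{equator}) Let $Y\subset S^4$.
\begin{enumerate}
\item The boundary value gives a bijection $\bigsqcup_{k\geq1}\N_k(Y)\to\B_+\cap\B_-$. Each $\N_k(Y)$ is homeomorphic to a real semialgebraic subset of the moduli space of stable rank 2 bundles on $\PP^3$ with $c_1=0$, $c_2=k$. In particular it has finite dimension and finitely many components.
\item If $\N_k(Y)\neq\emptyset$, then $Y$ is cut out by a polynomial of degree at most $k$. Nevertheless, the hypersurfaces for which some $\N_k(Y)$ is nonempty are $C^\infty$ dense.
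\item For the equator, $\N_1$ is a point, $\N_2$ is empty, and $\dim\N_{2a-1}\geq5a-5$ for all $a\geq1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main2}(\cf Section \ref{analyticity})
For every pair $(X,Y)$ there is a metric on $X$ which admits no matched Nahm pole instanton along $Y$, on any bundle. Hence a count of these instantons that does not depend on the metric is identically zero.
\end{thm}

\begin{rmk}
Part 3 shows that the charge has to be fixed to get a finite dimension. We do not decide whether the equator carries solutions of even charge $k\geq4$. Smoothness of $y\nabla$ is part of our definition, so logarithmic terms are excluded. The proof of Theorem \ref{main2} uses this, and the matching condition, only on a ball where the metric is flat.
\end{rmk}

The main point is that the matching condition makes the singularity removable on the twistor space, where $Y$ becomes a family of jumping lines. We build on the Atiyah--Ward correspondence \cite{AW}\cite{AHS}. That jumping lines produce singularities of the connection is classical, and Hitchin \cite{Hitchin} obtained the poles of Nahm's equations from a similar jump in cohomology. The new ingredient is the exact equivalence between matched Nahm poles and simple jumps. The algebraic geometry comes from Barth \cite{Barth} and Maruyama, and our examples use the ansatz of Jackiw, Nohl and Rebbi \cite{JNR} with weights of both signs.

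The paper is organised as follows.

Chapter \ref{chapnormal} puts a Nahm pole in normal form and interprets the matching condition.

Chapter \ref{chaptwistor} proves the twistor correspondence, and deduces Theorem \ref{main2}.

Chapter \ref{chapsphere} specialises to $S^4$ and proves Theorem \ref{main1}. Conventions are collected in the Appendix.

\section{Nahm poles and the matching condition}\label{chapnormal}

Section \ref{normalform} shows that a Nahm pole determines a preferred gauge near $Y$. Section \ref{boundarytensor} expands the ASD equation in this gauge. Such expansions appear in \cite{HM}\cite{Usula}; we give the short argument for the facts we use.

\subsection{The normal form}\label{normalform}

Let $(X,g)$ be a connected oriented Riemannian 4-manifold, and let $y$ be the signed distance to $Y$ on a collar neighbourhood. Write $\nabla^+$ for the Levi-Civita connection on $\Lambda^+$, and $\theta=\theta_{\partial_y}$ for the $\Lambda^+$-valued 1-form defined in (\ref{theta}). It identifies $T=\ker dy$ with $\Lambda^+$. Thus $\Lambda^+$-valued 1-forms which vanish on $\partial_y$ are endomorphisms of $T$, and $\theta$ is the identity $I$.

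\begin{Def}
A \textbf{Nahm pole instanton} on $(X,Y)$ consists of an oriented Euclidean rank 3 bundle $V\to X$ and an ASD metric connection $\nabla$ over $X\setminus Y$, such that on the collar
\[
\nabla=\nabla^0+y^{-1}\rho .
\]
Here $\nabla^0$ is a smooth metric connection, and $\rho$ is a smooth $V$-valued 1-form whose kernel at each point of $Y$ is the normal line. A \textbf{one-sided} Nahm pole instanton is defined in the same way on a manifold with boundary.
\end{Def}

The definition depends only on the conformal class of $g$. Moduli spaces are formed by dividing by the oriented isometries of $V$, and carry the quotient of the $C^\infty$ topology on $y\nabla$.

\begin{lem}\label{normal}
On the collar there is a unique oriented isometry $V\simeq\Lambda^+$ such that
\begin{equation}\label{nf}
\nabla=\nabla^++y^{-1}\theta+b,\qquad b\text{ smooth},\quad b(\partial_y)=0 .
\end{equation}
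An isomorphism over $X\setminus Y$ between two Nahm pole instantons is the identity in these gauges, so it extends over $X$. There are no nonzero parallel sections of $V$ over $X\setminus Y$.
\end{lem}

\begin{proof}
Let $\rho_i=\rho(e_i)$ for an oriented orthonormal basis of $TY$. By (\ref{sdpart}), the $y^{-2}$ term of the ASD equation is
\begin{equation}\label{residue}
\rho_1=\rho_2\times\rho_3,\quad \rho_2=\rho_3\times\rho_1,\quad \rho_3=\rho_1\times\rho_2 .
\end{equation}
The $\rho_i$ are independent, so they form an oriented orthonormal basis. Hence there is a unique oriented isometry $V|_Y\simeq\Lambda^+|_Y$ taking $\rho$ to $\theta$. Since $\rho(\partial_y)$ vanishes on $Y$, the operator $\nabla_{\partial_y}$ is smooth. Extending the isometry by parallel transport along $\partial_y$ gives (\ref{nf}), and both steps are forced.

A parallel isomorphism or section is $\nabla^+$-constant along $\partial_y$, so it extends smoothly to $Y$ from each side. Comparing residues, the isomorphism fixes $\theta$ and the section commutes with $\theta$. So they are $1$ and $0$ respectively.
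\end{proof}

\subsection{The boundary value}\label{boundarytensor}

Trivialise $\Lambda^+$ along $\partial_y$ by parallel transport, and let $\sum b_my^m$ be the Taylor series of $b$. The boundary value $q(\nabla)$ is the symmetric trace-free part of $b_1$.

\begin{lem}\label{taylor}
The endomorphism $b_0$ is a multiple of $I$, and $q(\nabla)$ determines every $b_m$. Consequently one-sided instantons on the two sides of $Y$ are the restrictions of a Nahm pole instanton on $X$ if and only if their boundary values agree.
\end{lem}

\begin{proof}
Insert (\ref{nf}) into the ASD equation. The $y^{-2}$ terms cancel. Since $\partial_y$ is a gradient, the self-dual part of $d_{\nabla^+}\theta$ is $-hI$ for a smooth function $h$ (\cf the Appendix). Using (\ref{bracket}) and multiplying by $y$, we get
\[
y\,\partial_yb+B(b)=hI+y\,R(b),\qquad B(b)=(\Tr b)I-b^T,
\]
where $R(b)$ is a polynomial in $b$ and its tangential derivatives with smooth coefficients. The operator $B$ has eigenvalues $2$, $1$, $-1$ on scalar, skew, and symmetric trace-free endomorphisms. Setting $y=0$ gives $b_0=\frac12hI$. For $m\geq1$ the equation expresses $(m+B)b_m$ through $b_0,\ldots,b_{m-1}$. The only kernel of $m+B$ is the symmetric trace-free part for $m=1$.

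If the boundary values agree, glue the two bundles using their identifications with $\Lambda^+$. The two forms $b$ have the same Taylor series, so they join smoothly. The converse is clear.
\end{proof}

From now on, Nahm pole instantons are two-sided, so the matching condition is understood.

\section{The twistor correspondence across the pole}\label{chaptwistor}

Assume $W^+=0$, so that the twistor space $\pi:Z\to X$ is a complex manifold, with twistor lines $\ell_x=\pi^{-1}(x)$ and real structure $\sigma$. Over $X\setminus Y$ an instanton pulls back to a holomorphic bundle, its \textbf{Ward bundle}. In Section \ref{extension} we extend this bundle over $Z$ by rescaling its three weight spaces with different powers of $y$. Section \ref{inverse} inverts the construction, and Section \ref{analyticity} extracts a constraint on $Y$.

\subsection{Extending the Ward bundle}\label{extension}

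A \textbf{real bundle} on $Z$ will mean a holomorphic bundle $\V$ of Lie algebras isomorphic to $\mathfrak{sl}_2(\C)$, with an antiholomorphic, antilinear, bracket preserving involution covering $\sigma$.

Suppose $\V$ is trivial on $\ell_x$ for all $x\notin Y$. Over a ball in $X$ we can then write $\V=\End_0\E$ for a holomorphic $SL_2$ bundle $\E$. The Euler characteristic of $\E(-1)|_{\ell_x}$ is zero, so its cohomology is computed locally by a square matrix depending holomorphically on the line. Let $\vartheta(x)$ be the determinant. This is a real analytic function of $x$, defined up to a unit, which vanishes exactly when $\E|_{\ell_x}$ is nontrivial. It represents the canonical section of the determinant line, so up to a smooth unit it can be computed from any smooth finite dimensional model of the cohomology.

\begin{Def}
We say $\V$ \textbf{jumps simply} along $Y$ if it is trivial on $\ell_x$ for $x\notin Y$, while $\vartheta=0$ and $d\vartheta\neq0$ on $Y$.
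\end{Def}

In that case the matrix has corank one on $Y$, so $\E|_{\ell_x}\simeq\OO(1)\oplus\OO(-1)$ there.

We compute $\vartheta$ as follows. Suppose $K_x\subset\V|_{\ell_x}$ is a smooth family of holomorphic isotropic line subbundles of degree $-2$. The quotient $K^\perp/K$ is trivialised by the element $\eta$ with $\ad\eta=1$ on $K$, so we have extensions
\begin{equation}\label{ext}
0\to K_x\to K_x^\perp\to\OO\to0,\qquad\text{with class }\epsilon(x)\in H^1(\ell_x,K_x)\simeq\C .
\end{equation}
Equivalently, $\E|_{\ell_x}$ is an extension of $\OO(1)$ by $\OO(-1)$ whose class is a fixed nonzero multiple of $\epsilon(x)$. The cohomology of $\E(-1)$ is computed by the connecting map $H^0(\OO)\to H^1(\OO(-2))$. Hence $\vartheta$ equals $\epsilon$ up to a smooth unit.

Recall from the Appendix the grading $\pi^*\Lambda^+_\C=L_{-1}\oplus L_0\oplus L_1$. Over the collar, define $\V_0$ to be the smooth bundle whose sections are
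\[
y\,s_{-1}+s_0+y^{-1}s_1,\qquad s_j\text{ a smooth section of }L_j .
\]
Away from $y=0$ it equals $\pi^*\Lambda^+_\C$. The rescaling preserves the bracket and the real structure, so these extend to $\V_0$. Given a Nahm pole instanton, glue $\V_0$ to $\pi^*V_\C|_{X\setminus Y}$ using Lemma \ref{normal}, and call the result $\V$.

\begin{prop}\label{forward}
The $\db$ operator of the Ward bundle extends smoothly to $\V$, and makes it a real bundle which jumps simply along $Y$. As a smooth vector bundle, $\V\simeq\pi^*V_\C$.
\end{prop}

\begin{proof}
An endomorphism of degree $d$, meaning one that maps each $L_j$ to $L_{j+d}$, is multiplied by $y^d$ when written in a frame of $\V_0$. We examine the three $(0,1)$ directions at a point $n\in Z$. Choose $e_0=\partial_y$ and $n=\omega_1$.

Along $\xi_1=\partial_y+ie_1$ and $\xi_2=e_2+ie_3$, the connection $\pi^*\nabla^+$ preserves the grading. In the direction $\xi_1$, differentiating $y^{-j}$ contributes $-j/y$ on $L_j$. The pole contributes $y^{-1}i\ad n=j/y$, so the two terms cancel. In the direction $\xi_2$ we have $\xi_2(y)=0$, and the pole is $y^{-1}\ad(\omega_2+i\omega_3)$. This has degree 1, so it is smooth on $\V_0$.

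The operator $\ad b(\xi_r)$ has components of degree $-1,0,1$. By Lemma \ref{taylor}, $b_0(\xi_1)\in L_0$ and $b_0(\xi_2)\in L_1$. So the component of degree $-1$ is divisible by $y$, and $\ad b(\xi_r)$ is smooth on $\V_0$.

In the vertical direction the operator is $\db_0+N$, with $\db_0$ preserving the grading and $N$ of degree 1. On $\V_0$ it becomes $\db_0+yN$.

Thus $\db$ is smooth. It is integrable and compatible with the real structure by continuity. Now take $K=y^{-1}L_1$. Then $\eta$ is represented by $in$, whose vertical $\db$ derivative is the $L_1$-valued form $\mu=y\cdot(y^{-1}\mu)$ of the Appendix. Since $[\mu]\neq0$, the class $\epsilon$ is $y$ times a unit, and the jump is simple.

Finally, choose a nowhere zero complex valued function $t(y)$ which equals $y$ outside a small interval around $0$. Multiplication by $(t/y)^j$ on $L_j$ is an isomorphism $\pi^*V_\C\to\V$.
\end{proof}

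\begin{rmk}\label{local}
The construction is local on $X$. The smoothness of $\db$ used only that $b_0$ is scalar, so it also holds for the connection $\hat\nabla=\nabla^++y^{-1}\theta$.
\end{rmk}

\subsection{The inverse construction}\label{inverse}

\begin{thm}\label{correspondence}
Let $X$ be closed and connected, with $W^+=0$. Then $\nabla\mapsto\V$ is a bijection from isomorphism classes of Nahm pole instantons on $(X,Y)$ to isomorphism classes of real bundles which jump simply along $Y$.
\end{thm}

\begin{proof}
An isomorphism of real bundles gives an isomorphism of connections over $X\setminus Y$, which extends by Lemma \ref{normal}. So the map is injective. Now let $\V$ be a real bundle which jumps simply.

\emph{Step 1: a real family $K$.} Let $\mathcal K$ be the space of pairs $(x,K_x)$, with $K_x\subset\V|_{\ell_x}$ a holomorphic isotropic line subbundle of degree $-2$. As a section of $\PP(\E)|_{\ell_x}$, such a subbundle has normal bundle $\OO(2)$. Since $H^1(\OO(2))=0$, the implicit function theorem makes $\mathcal K\to X$ a submersion. The real structure acts fibrewise on $\mathcal K$, so its fixed locus $\mathcal K^\sigma$ also submerses to $X$.

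For $x\in Y$, the fibre of $\mathcal K$ is the set of degree $-1$ subbundles of $\OO(1)\oplus\OO(-1)$. This is an affine space over $H^0(\OO(2))$, on which the real structure is an antilinear affine involution. So the fibre of $\mathcal K^\sigma$ is an affine $\R^3$. Choose a section over $Y$ and extend it to a small collar.

\emph{Step 2: identification with $\V_0$.} The lines $\Hom_{\ell_x}(L_1,K_x)$ form a line bundle with real structure on the collar. Write $\epsilon=\kappa[\mu]$ for a real section $\kappa$ of it. The jump is simple, so $\kappa/y$ is smooth and nowhere zero. We use $\kappa/y$ to identify $K$ with the subbundle $y^{-1}L_1\simeq L_1$ of $\V_0$. The extensions (\ref{ext}) for $\V$ and $\V_0$ now have the same class.

Since $H^0(\OO(-2))=0$, there is a unique lift $\tilde\eta\in K^\perp$ of $\eta$ whose vertical $\db$ derivative is $\kappa\mu$. It is smooth in $x$, and real by uniqueness. Its eigenspaces grade $\V$. There is then a unique isomorphism of Lie algebra bundles $\V\simeq\V_0$ which extends the identification of $K$ and sends $\tilde\eta$ to $in$. This isomorphism is real. The two vertical $\db$ operators differ by a derivation which kills $K$ and $\tilde\eta$, so they agree.

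\emph{Step 3: the connection.} Over $X\setminus Y$, the Atiyah--Ward correspondence gives an ASD connection $\nabla$ on the bundle $V'$ of real sections of $\V|_{\ell_x}$. By Step 2, $V'\simeq\Lambda^+$ on the collar minus $Y$. Every component of $X\setminus Y$ meets the collar, so the fibres of $V'$ are everywhere the compact form $\mathfrak{so}(3)$. Glue $V'$ to $\Lambda^+$ to obtain $V\to X$.

Write $\nabla=\hat\nabla+\beta$ for $y\neq0$. The $(0,1)$ parts of $\pi^*\nabla$ and $\pi^*\hat\nabla$ are both smooth on $\V_0$, hence so is that of $\pi^*\beta$. The summand $L_0$ was not rescaled. So for any local unit section $n$ of $\Lambda^+$, the 1-form $\langle\beta,n\rangle$ has smooth $(0,1)$ part with respect to $J_n$. It is a real form, so it is smooth across $Y$. Thus $\beta$ is smooth and $\nabla$ is a Nahm pole instanton.

The gauge of Lemma \ref{normal} differs from the present one near $Y$ by $\exp(y\ad v)$, for a smooth section $v$ of $\Lambda^+$. As $yv$ is a smooth section of $\V_0$, this is an automorphism of $\V_0$. So Proposition \ref{forward} returns $\V$.
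\end{proof}

\subsection{Analyticity of the pole}\label{analyticity}

\begin{cor}\label{analytic}
Suppose $W^+=0$ near a point of $Y$, and a Nahm pole instanton is defined there. Then $Y$ is real analytic near this point, for the analytic structure given by the twistor space.
\end{cor}

\begin{proof}
By Proposition \ref{forward} and Remark \ref{local}, the analytic function $\vartheta$ vanishes on $Y$ with nonzero differential. Its real or imaginary part is a local defining function.
\end{proof}

We now prove Theorem \ref{main2}.

\begin{proof}
Near a point of $Y$, take a smooth chart in which $Y$ is the graph of a function that is not analytic at the origin. Choose a metric on $X$ which is Euclidean near the origin of this chart. The analytic structure there is the Euclidean one, so Corollary \ref{analytic} excludes all Nahm pole instantons, even locally.
\end{proof}

\section{The moduli spaces on the four-sphere}\label{chapsphere}

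We now take $X=S^4\subset\R^5$ and $Z=\PP^3$. The lines in $\PP^3$ form the Klein quadric $G\subset\PP^5$, whose real points are $S^4$. Section \ref{secfinite} proves finite dimensionality, Section \ref{secexistence} constructs solutions, and Section \ref{secequator} treats the equator.

\subsection{Finite dimensionality}\label{secfinite}

We use two standard facts. First, by Maruyama's theorem, stable rank 2 bundles on $\PP^3$ with $c_1=0$, $c_2=k$ have a quasi-projective moduli space $\M_k$ (\cf \cite{HL}, Chapter 4). Here stability means $H^0(\E)=0$. The classical topology on $\M_k$ is the quotient of the $C^\infty$ topology on $\db$ operators \cite{Miyajima}.

Second, the jumping lines of $\E\in\M_k$ are the zeros of a nonzero section $P_\E\in H^0(G,\OO(k))$, given locally by $\vartheta$ (\cf \cite{Barth}, \cite{OSS} Section II.2.2). The determinantal construction works in families, so $\E\mapsto[P_\E]$ is a morphism. It is equivariant for the real structure $\E\mapsto\sigma^*\bar\E$ of $\M_k$. For $\E\in\M_k(\R)$, we can thus regard $P_\E$ as a real polynomial of degree at most $k$ on $S^4$.

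\begin{thm}\label{finite}
The space $\N_k(Y)$ is homeomorphic to
\begin{equation}\label{set}
\{\E\in\M_k(\R):\ P_\E^{-1}(0)\cap S^4=Y,\quad dP_\E\neq0\text{ along }Y\}.
\end{equation}
This set is semialgebraic, and empty unless $k$ is a positive integer. A Nahm pole instanton on $S^4$ is determined by its boundary value on any nonempty open subset of $Y$. In particular $q:\bigsqcup_k\N_k(Y)\to\B_+\cap\B_-$ is a bijection.
\end{thm}

\begin{proof}
\emph{The bijection with (\ref{set}).} The bundle $\V$ of an instanton is trivial on a line, and a line detects $H^2(\PP^3,\Z/2)$. So $\V=\End_0\E$ for an $SL_2$ bundle $\E$, unique up to isomorphism. By Proposition \ref{forward},
\[
4c_2(\E)=c_2(\V)=-p_1(V)=4k .
\]
Real holomorphic sections of $\V$ give parallel sections of $V$, so $H^0(\V)=0$ by Lemma \ref{normal}. Since $\V\simeq S^2\E$, also $H^0(\E)=0$. Hence $\E$ lies in (\ref{set}).

Conversely, for $\E$ in (\ref{set}), the isomorphism $\E\simeq\sigma^*\bar\E$ is unique up to scale and its square is a scalar, because $\E$ is simple. So $\End_0\E$ has exactly one real structure, and Theorem \ref{correspondence} applies.

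If (\ref{set}) is nonempty, then $Y$ is the zero set of some $P_\E$. So $k\geq1$ and $Y$ is algebraic, and (\ref{set}) is semialgebraic by the Tarski--Seidenberg theorem.

\emph{Continuity.} If a sequence of instantons converges, so do the isometries of Lemma \ref{normal}. After gauge transformations tending to the identity, these agree on a smaller collar. The proof of Proposition \ref{forward} then gives a convergent sequence of $\db$ operators on a fixed smooth bundle.

Conversely, represent a convergent sequence in (\ref{set}) by convergent $\db$ operators. The isomorphisms $\E\simeq\sigma^*\bar\E$ span the one dimensional kernels of convergent elliptic operators, so the real structures converge. By the implicit function theorem, the families $K$ in Step 1 can be chosen to converge on a fixed collar. Steps 2 and 3 only solve $\db$ equations on the twistor lines and divide by $y$ quantities that vanish on $Y$. These operations are continuous in $C^\infty$, so the instantons converge modulo gauge.

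\emph{The boundary value.} Suppose two instantons have the same boundary value near $x\in Y$. By Lemma \ref{taylor} their normal forms agree to infinite order there. The identity of $\V_0$ is then a smooth isomorphism $\V\to\V'$ near $\ell=\ell_x$, whose $\db$ vanishes to infinite order on $\ell$. So it defines an isomorphism of Lie algebra bundles on the formal neighbourhood of $\ell$.

For any vector bundle on $\PP^3$, global sections and sections on this formal neighbourhood coincide. This is the Lefschetz condition of \cite{Hartshorne}, Proposition IV.1.1. It applies because $\ell$ meets every surface and $\PP^3\setminus\ell$, being a union of two affines, has cohomological dimension at most 1. So the isomorphism and its inverse extend over $\PP^3$. The extension is real, by uniqueness of real structures, and the instantons are isomorphic. Finally, the image of $q$ is $\B_+\cap\B_-$ by Lemma \ref{taylor}.
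\end{proof}

\begin{rmk}
If $Y$ is allowed to move, the union of the sets (\ref{set}) is open in $\M_k(\R)$. Where $H^2(\End\E)=0$, it is a manifold of the usual dimension $8k-3$. So $Y$ behaves as a free boundary, and prescribing it overdetermines the problem.
\end{rmk}

\subsection{Existence}\label{secexistence}

Let $L=d^*d+2$ be the conformal Laplacian of $S^4$. Its Green's function with pole $p$ is a positive multiple of $G_p(x)=(1-p\cdot x)^{-1}$.

\begin{lem}\label{JNR}(Compare \cite{JNR})
Let $\phi=\sum_{i=1}^m\lambda_iG_{p_i}$, with distinct points $p_i$ and nonzero real weights $\lambda_i$. Suppose $Y=\phi^{-1}(0)$ is nonempty and $d\phi\neq0$ along $Y$. Then the Levi-Civita connection of $\phi^2g$ on $\Lambda^+$ defines an element of $\N_{m-1}(Y)$.
\end{lem}

\begin{proof}
Away from $Y$ and the poles, $\phi^2g$ is conformally flat and scalar flat, so the connection is ASD \cite{AHS}. By (\ref{conformal}) it is $\nabla^++\theta_{\grad\log|\phi|}$. Near $Y$ we have $\grad\log|\phi|=y^{-1}\partial_y$ plus a smooth term, which gives the Nahm pole.

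Near $p=p_i$ write $\phi=uG_p$, where $u$ is smooth and nonzero, and $du(p)=0$. In a parallel frame for the flat metric $G_p^2g$, the connection form is $\theta_{\grad\log|u|}$. It is $O(r)$, where $r$ is the distance to $p$, and has bounded derivative. By \cite{Uhlenbeck} the singularity is removable, and this frame extends continuously to the resulting bundle.

So $V$ is obtained from $\Lambda^+$ by the same modification at each pole. The bundle $\Lambda^+$ has charge $-1$, and for a single pole the result is flat. Hence each pole adds one to the charge.
\end{proof}

\begin{thm}\label{dense}
Every closed hypersurface $Y\subset S^4$ is a $C^\infty$ limit of hypersurfaces which carry Nahm pole instantons.
\end{thm}

\begin{proof}
We may assume $Y$ is real analytic. Write $S^4\setminus Y=\Omega_+\sqcup\Omega_-$, with $\pm y>0$ on $\Omega_\pm$. The Cauchy--Kovalevskaya theorem gives $u$ near $Y$ with $Lu=0$, and $u=0$, $\partial_yu=1$ on $Y$. Let $\chi$ be a smooth odd nondecreasing function, concave on $[0,\infty)$, equal to the identity near $0$, and locally constant outside a small interval. Then $w=\chi(u)$ extends by constants to $S^4$, and
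\[
Lw=-\chi''(u)|du|^2+2\bigl(\chi(u)-u\chi'(u)\bigr).
\]
So $Lw=f_+-f_-$, with $f_\pm\geq0$ compactly supported in $\Omega_\pm$.

Approximate $f_\pm$ weakly by finite positive sums of point masses in their supports, and apply $L^{-1}$. We obtain functions $\phi=\sum\lambda_iG_{p_i}$ which converge smoothly to $w$ on a closed collar $C$ disjoint from the supports. Their zero sets in $C$ are eventually regular, and converge to $Y$. On $\Omega_+\setminus C$, the function $\phi$ is eventually positive on the boundary, tends to $+\infty$ at its poles, and solves $L\phi=0$ elsewhere. So it is positive by the maximum principle. Likewise $\phi<0$ on $\Omega_-\setminus C$. Now apply Lemma \ref{JNR}.
\end{proof}

\subsection{The equator}\label{secequator}

\begin{thm}\label{equator}
For the equator $Y=\{x_5=0\}$, the space $\N_1$ is a point, $\N_2$ is empty, and $\N_{2a-1}$ is nonempty of dimension at least $5a-5$.
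\end{thm}

\begin{proof}
\emph{Odd charges.} We use image charges. Project stereographically from a point of $Y$, so that $Y$ becomes $\{y=0\}\subset\R\times\R^3$. For distinct points $p_i=(t_i,c_i)$ with $t_i>0$, and weights $\lambda_i>0$, set
\[
\phi=\sum_{i=1}^a\lambda_i\left(\frac1{(y-t_i)^2+|x-c_i|^2}-\frac1{(y+t_i)^2+|x-c_i|^2}\right).
\]
On $S^4$ each term is a positive multiple of $G_p-G_{\bar p}=2p_5x_5G_pG_{\bar p}$, where $\bar p$ is the mirror image of $p$. So $\phi$ vanishes exactly on the equator, and transversely. Lemma \ref{JNR} gives an element of $\N_{2a-1}$.

We compute its boundary value in the flat metric. We have $\phi=yf+O(y^3)$, with
\[
f=\sum_i\frac{4\lambda_it_i}{(t_i^2+|x-c_i|^2)^2}.
\]
Put $w=\grad\log f$. The connection form $A$ satisfies, for tangential $v$,
\[
A(\partial_y)=-w+O(y^2),\qquad A(v)=(y^{-1}+O(y))\,v+w\times v+O(y^2).
\]
The normal form is reached by a gauge transformation $\exp(y\ad w+O(y^3))$. It gives
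\[
b_1(v)=\partial_vw-\tfrac12\,w\times(w\times v)
\]
modulo a scalar endomorphism. Hence $u=f^{-1/2}$ solves the linear equation
\begin{equation}\label{hill}
\Hess_0u+\tfrac12qu=0,
\end{equation}
where $\Hess_0$ is the trace-free Hessian on $\R^3$. The divergence of (\ref{hill}) expresses $d\Delta u$ through $u$ and $du$. So a solution is determined by $(u,du,\Delta u)$ at one point, and the solution space has dimension at most 5.

Fix $\lambda_1=1$ and let the other parameters range over a small closed ball of dimension $5a-1$. They are determined by $f$ up to scale, through its complex poles. So the continuous map from this ball to the boundary values has fibres of dimension at most 4. A continuous map of compact metric spaces lowers the dimension by at most the largest dimension of a fibre (\cite{HW}, Theorem VI 7), so the image has dimension at least $5a-5$. By Theorem \ref{finite}, $\N_{2a-1}$ is a countable union of compact sets on which $q$ is an embedding. The sum theorem (\cite{HW}, Theorem III 2) then gives the same lower bound for $\N_{2a-1}$.

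\emph{Charge one.} Every bundle in $\M_1$ is a null correlation bundle, and is determined by its hyperplane of jumping lines (\cf \cite{OSS}, Section II.4.3). So $\N_1$ contains only the solution with $a=1$, which is the hyperbolic model on each side.

\emph{Charge two.} We adapt the Grauert--M\"ulich argument. Let $\E\in\N_k$, and let $Q\subset G$ be the complexified equator. Its points are the Lagrangian planes of a symplectic form on $\C^4$. As $Y$ is Zariski dense in $Q$, the general such line has splitting type $(1,-1)$. The incidence variety $F\subset\PP^3\times Q$ has two $\PP^1$ bundle projections, $p_1:F\to\PP^3$ and $p_2:F\to Q$. Let $H$, $h$ be the corresponding hyperplane classes. At a flag $z\subset\ell$, the relative tangent bundle of $p_1$ is $\Hom(\ell/z,z^\perp/\ell)$, so its class is $2h-2H$.

The sheaf $p_{2*}p_1^*\E(-1)$ is reflexive of rank one, hence equal to $\OO_Q(-a)$ for some integer $a$. This gives a section $s$ of $p_1^*\E(ah-H)$. It has no zero on a general fibre of $p_2$. Being a generator, it does not vanish on the preimage of a divisor of $Q$ either. So its zero scheme $D$ is empty or of codimension two, with
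\[
[D]=kH^2+(ah-H)^2,\qquad p_{2*}[D]=(k+1-2a)h,
\]
where we used $p_{2*}H^2=p_{2*}(Hh)=h$ and $p_{2*}h^2=0$. Thus $k\geq2a-1$.

Differentiating along the fibres of $p_1$ gives the Wronskian $s\wedge ds$. It is a section of $\OO_F((2a-2)h)$ which vanishes on $D$. If it were identically zero, then $s$ would span a constant line on the general fibre of $p_1$, which misses $D$. Then $a=0$, and $s$ would descend to a section of $\E(-1)$, contradicting stability. So the Wronskian is nonzero and $a\geq1$. If $a=1$ it is a nonzero constant, so $D$ is empty and $k=1$. If $a\geq2$, then $k\geq3$. Hence $k\neq2$.
\end{proof}

\section*{Appendix: self-dual forms and the twistor space}

We fix conventions; the general reference is \cite{AHS}. An oriented Euclidean 3-space is identified with its Lie algebra $\mathfrak{so}(3)$ by the cross product. For an oriented orthonormal frame $e_0,\ldots,e_3$ of $TX$, the forms
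\[
\omega_1=e^{01}+e^{23},\qquad\omega_2=e^{02}+e^{31},\qquad\omega_3=e^{03}+e^{12}
\]
are declared to be an oriented orthonormal frame of $\Lambda^+$. With $*$ the Hodge star of $e_0^\perp$, we record the self-dual part of a 2-form by
\begin{equation}\label{sdpart}
e^0\wedge\alpha'+\alpha''\longmapsto\alpha'+*\alpha'' .
\end{equation}
For a vector field $\nu$, put
\begin{equation}\label{theta}
\theta_\nu=\sum_i\iota_\nu\omega_i\otimes\omega_i .
\end{equation}
Then $\theta_{e_0}=\sum e^i\otimes\omega_i$, and for an endomorphism $b$ of $e_0^\perp$,
\begin{equation}\label{bracket}
*[\theta_{e_0}\wedge b]=(\Tr b)I-b^T .
\end{equation}

The self-dual part of $d_{\nabla^+}\theta_\nu$ lies in $\Lambda^+\otimes\Lambda^+$ and is an $SO(4)$-equivariant linear function of $\nabla\nu$. If $\nu$ is a gradient, then $\nabla\nu\in\R\oplus(\Lambda^+\otimes\Lambda^-)$, so by Schur's lemma this self-dual part is a multiple of the identity.

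Under $g\mapsto\phi^2g$, the connection on $\Lambda^+$ becomes
\begin{equation}\label{conformal}
\nabla^++\theta_{\grad\log|\phi|}.
\end{equation}
Indeed the change is the $\Lambda^+$ component of $v\mapsto d\log|\phi|\wedge v^\flat$, which is a universal nonzero multiple of $\theta_{\grad\log|\phi|}$. Taking $\phi=y$ on flat space, where the connection is ASD, equation (\ref{residue}) shows that the multiple is 1.

The twistor space $Z$ is the unit sphere bundle of $\Lambda^+$, and $\sigma(n)=-n$. For $n=\omega_1$, the complex structure $J_n$ has $(0,1)$ vectors $e_0+ie_1$ and $e_2+ie_3$, which we lift horizontally using $\nabla^+$. Each fibre carries the complex structure for which this space of $(0,1)$ vectors varies holomorphically. If $W^+=0$ the resulting structure on $Z$ is integrable. The Atiyah--Ward correspondence then says that, over any open subset of $X$, pullback identifies complex ASD connections with holomorphic bundles that are trivial on all twistor lines. It respects tensor operations and real structures.

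Let $L_j\subset\pi^*\Lambda^+_\C$ be the eigenbundle of $i\ad n$ with eigenvalue $j$. At $n=\omega_1$,
\[
L_0=\C\,\omega_1,\qquad L_{\pm1}=\C\,(\omega_2\pm i\omega_3).
\]
Complex conjugation maps $L_j|_n$ to $L_j|_{-n}$. On a twistor line, $L_1\simeq\OO(-2)$ is the tautological isotropic subbundle of the trivial bundle. It is holomorphic, and so is $L_1^\perp=L_1\oplus L_0$. Since the trivial $\db$ operator preserves the bracket, it has the form $\db_0+N$, where $\db_0$ preserves the grading and $N$ is the adjoint action of an $L_1$-valued form. Finally, $\mu=\db(in)\in\Omega^{0,1}(\ell_x,L_1)$ represents the extension class of $L_1^\perp$. This class is nonzero, because no nonzero constant vector is orthogonal to every isotropic line.

\end{document}
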